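\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\En}{\mathfrak{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vl}{\mathbf{l}}
\newcommand{\paren}[1]{\left(#1\right)}

\title{A moment proof of injectivity in Bragg scattering tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Here we give a short proof of the theorem of Webber and Miller that the Bragg transform is injective. The transform multiplies each member of a complete family of moments by a constant, and this constant is non-zero because it is the integral of a function of one sign. The only tools are Fubini's theorem and polynomial approximation. The proof applies equally to the generalized Bragg transform in $\R^{n+1}$, where it removes the assumptions that the curves are smooth and monotone, and to the offset Bragg transform, where it removes the restriction on the scanner design. We also find exactly which part of the target is determined by the energies below a given bound.
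\end{abstract}

\maketitle

\section{Introduction}
In this paper we give an elementary proof of uniqueness in Bragg Scattering Tomography (BST). The forward model is due to Webber and Miller \cite{WM}, and describes a baggage scanner with fan-beam X-ray sources and collimated, energy-resolved detectors. On each scanned line the unknown is a function of momentum transfer $q$ and position $x_1$. The measurement at energy $E$ and source position $s_1$ is a weighted integral of this function along the curve $q=Eq_1(x_1-s_1)$, where $q_1$ is the sine of the Bragg angle. The resulting operator $\B$ is the Bragg transform, and the main theorem of \cite{WM} (Theorem 4.1 there) states that it is injective.

The proof in \cite{WM} takes a Fourier transform in $s_1$, inverts $q_1$ in closed form, and differentiates the data in $E$. Outside an exceptional set of frequencies this gives a Volterra equation of the second kind. The kernel is bounded by computing two derivatives of $q_1^{-1}$, and the equation is solved by a Neumann series. Separate calculations, under further hypotheses, treat surfaces of revolution and offset detectors \cite[Theorems 5.1, 5.2 and 6.1]{WM}.

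We need none of these steps. The transform commutes, up to a known factor, with dilations in $q$ as well as with translations in $x_1$. It therefore acts diagonally on the moments taken against $q^{-k}e^{lx_1}$, for integers $k,l\geq0$. These test functions are positive, so no diagonal entry vanishes, and they are the monomials in $1/q$ and $e^{x_1}$, so the moments determine the target. This one argument gives all four injectivity theorems of \cite{WM}, under weaker hypotheses.

The later literature includes a microlocal study of the Bragg transform \cite{WQ}, which describes the curves in terms of translation and scaling and refers to \cite{WM} for injectivity. In \cite{W,WHQ}, Volterra and Abel equations are used to invert transforms over other surfaces of revolution, which need not be dilation invariant. We know of no earlier proof of the injectivity of $\B$ besides that of \cite{WM}.

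The ingredients of our proof are classical. Logarithmic coordinates turn the usual Radon transform into a convolution (see \cite{ACN}), and the Mellin transform is applied to a generalized Radon transform in \cite{Ag}. Deducing uniqueness from moments and the Weierstrass theorem goes back to Lerch \cite{Le}, and is familiar in tomography \cite[Chapter II]{Na}; for cone transforms see \cite{Mo,WH}. For limited energies we use a formula of Phragm\'en \cite{Ph}, in the same way as it is used for the theorem on bounded moments and for Titchmarsh's convolution theorem (see \cite{Mi} and \cite[Section VI.5]{Yo}). Our contribution is to observe that the Bragg transforms are, in the variables $(\log q,x_1)$, convolutions with a measure of one sign, and that this is enough.

The sections are arranged as follows. Section \ref{pre} collects notation and two classical facts, and section \ref{model} recalls the forward model. In section \ref{bragg} we prove the main theorem. Section \ref{ndim} treats $\R^{n+1}$ and limited energies, and section \ref{offset} treats offset detectors.

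\section{Preliminary results and notation}
\label{pre}
We use the following conventions.
\begin{enumerate}[(i)]
\item $\R_+=(0,\infty)$, $\N=\{0,1,2,\ldots\}$, $\I=(-1,1)$, and $\En=[E_m,E_M]$ with $0<E_m<E_M<\infty$.
\item Functions are real valued and Borel measurable, and $\chi_S$ is the indicator of a set $S$.
\item $L^p_0(\Omega)$ consists of the $L^p$ functions with compact support in $\Omega$, extended by zero outside $\Omega$. Thus $L^2_0(\Omega)\subset L^1_0(\Omega)$.
\end{enumerate}
The main theorem uses only the following standard fact.

\begin{theorem}[Moments determine a function]
\label{SW}
Let $X\subset\R^d$ be compact, let $\phi_1,\ldots,\phi_m\in C(X)$ separate the points of $X$, and let $h\in L^1(X)$. If $\int_Xh\,\phi_1^{k_1}\cdots\phi_m^{k_m}=0$ for all $k_1,\ldots,k_m\in\N$, then $h=0$ almost everywhere.
\end{theorem}
\begin{proof}
By the Stone--Weierstrass theorem \cite[Theorem 7.32]{Ru}, the polynomials in $\phi_1,\ldots,\phi_m$ are uniformly dense in $C(X)$. So $h$ integrates to zero against every continuous function, and hence vanishes almost everywhere.
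\end{proof}

The next formula is needed only for limited energies, in section \ref{limited}.

\begin{theorem}[Phragm\'en's formula]
\label{Phr}
Let $h\in L^1_0(\En)$ and $m_k=\int_{\En}h(q)q^{-k}\dd q$. Then for every $\rho>0$,
\begin{equation}
\label{phr}
\int_0^{\rho}h(q)\dd q=\lim_{k\to\infty}\sum_{j=1}^{\infty}\frac{(-1)^{j-1}}{j!}\rho^{jk}m_{jk}.
\end{equation}
\end{theorem}
\begin{proof}
The sum equals $\int_{\En}h(q)\big[1-e^{-(\rho/q)^k}\big]\dd q$, since the exponential series converges uniformly on $\En$. The bracket lies in $[0,1]$, and tends to $1$ for $q<\rho$ and to $0$ for $q>\rho$. Now apply dominated convergence.
\end{proof}

\section{The forward model}
\label{model}
We recall the definitions of \cite{WM}. The scanned lines are indexed by $x_2\in\I$. On the line $x_2$, a fan beam of opening angle $\beta\in(0,\pi)$ has half-width $w=(1+x_2)\tan\frac{\beta}{2}$. The detectors which view this line have offset $\Phi(x_2)$, where $\Phi:\I\to\Phi(\I)\subset[0,\infty)$ is a diffeomorphism. Write $t=x_1-s_1$ and let
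\begin{equation}
\label{q1}
q_1(t)=\frac{1}{\sqrt2}\sqrt{1+\frac{t^2-(1-x_2^2)}{\sqrt{t^2+(1+x_2)^2}\sqrt{t^2+(1-x_2)^2+\epsilon^2}}}.
\end{equation}
For a separable weighting $W_1(E)W_2(t,x_2)$, the Bragg transform is
\begin{equation}
\label{B}
\B f(E,s_1,\Phi(x_2))=W_1(E)\int_{-w}^{w}W_2(t,x_2)f(Eq_1(t),s_1+t,x_2)\dd t,
\end{equation}
where $(E,s_1,x_2)\in\R_+\times\R\times\I$ and $\epsilon=0$ in \eqref{q1}. The offset Bragg transform $\B_\epsilon$ is given by the same formula with $\epsilon=\Phi(x_2)$.

In both cases $q_1(t)=\sin\frac{\omega}{2}$, where $\omega\in[0,\pi]$ is the angle between the incoming ray $(t,1+x_2,0)$ and the scattered ray $(-t,1-x_2,\epsilon)$. For $t\neq0$ the first coordinates of these vectors have opposite signs, so $\omega\neq0$. Hence
\begin{equation}
\label{pos}
\boxed{0<q_1(t)\leq1\quad\text{for }t\neq0.}
\end{equation}
This is the only property of the curves that we need for injectivity.

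\section{Injectivity of the Bragg transform}
\label{bragg}
The following result contains \cite[Theorem 4.1]{WM}. That theorem is stated on $L^2_0$, and assumes in addition that $W_1$ and $W_2$ are $C^1$ and that $W_2$ is even in $t$.

\begin{theorem}
\label{main1}
Let $W_1$ and $W_2$ be nowhere zero, and let $W_2$ be continuous in $t$. Then $\B$ is injective on $L^1_0(\En\times\R\times\I)$.
\end{theorem}
\begin{proof}
Let $\B f=0$ almost everywhere. Since $W_1\neq0$ and $\Phi$ is a diffeomorphism, for almost every $x_2$ the slice $F=f(\cdot,\cdot,x_2)$ lies in $L^1_0(\En\times\R)$ and
\[
u(E,s_1)=\int_{-w}^{w}W_2(t,x_2)F(Eq_1(t),s_1+t)\dd t
\]
vanishes almost everywhere. Fix such an $x_2$ and let $k,l\in\N$. We integrate $u$ against $E^{-k-1}e^{ls_1}$, and for each $t\neq0$ we substitute $q=Eq_1(t)$ and $x_1=s_1+t$. This gives
\begin{equation}
\label{key}
\boxed{\begin{aligned}
&\int_{\R}\int_0^\infty u(E,s_1)E^{-k}e^{ls_1}\frac{\mathrm{d}E}{E}\dd s_1\\
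&\quad=\paren{\int_{-w}^{w}W_2(t,x_2)q_1(t)^ke^{-lt}\dd t}
\paren{\int_{\R}\int_{\En}F(q,x_1)q^{-k}e^{lx_1}\frac{\mathrm{d}q}{q}\dd x_1}.
\end{aligned}}
\end{equation}
Fubini's theorem applies because the right-hand side is finite when $W_2$ and $F$ are replaced by their absolute values.

The left-hand side of \eqref{key} is zero. The first factor on the right is not, since $W_2(\cdot,x_2)$ has constant sign and $q_1(t)>0$ for $t\neq0$. So the second factor is zero for all $k,l\in\N$. Theorem \ref{SW}, with $h=F/q$, $\phi_1=1/q$ and $\phi_2=e^{x_1}$, gives $F=0$. Hence $f=0$ almost everywhere.
\end{proof}

\begin{remark}
Equation \eqref{key} with absolute values also shows that the integral \eqref{B} converges almost everywhere for $f\in L^1_0$, and that changing $f$ on a null set changes $\B f$ only on a null set. The same holds for the transforms below.
\end{remark}

\section{Extension to $\R^{n+1}$ and to limited energies}
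\label{ndim}
Here we state the argument in its general form. Let $n\geq1$, let $D\subset\R^n$ be a bounded Borel set of positive measure, let $p:D\to\R_+$ be bounded, and let $V:D\to\R_+$ be integrable. For $f\in L^1_0(\En\times\R^n)$ define
\begin{equation}
\label{R}
\Rc f(E,\vs)=\int_DV(\vt)f(Ep(\vt),\vs+\vt)\dd\vt,\qquad(E,\vs)\in\R_+\times\R^n.
\end{equation}
For $k\in\N$ and $\vl\in\N^n$, put
\[
M_{k,\vl}[h]=\int_{\R^n}\int_0^\infty h(q,\vx)q^{-k}e^{\vl\cdot\vx}\frac{\mathrm{d}q}{q}\dd\vx,
\qquad
A_{k,\vl}=\int_DV(\vt)p(\vt)^ke^{-\vl\cdot\vt}\dd\vt.
\]
As in \eqref{key}, the substitution $q=Ep(\vt)$, $\vx=\vs+\vt$ gives
\begin{equation}
\label{keyn}
\boxed{M_{k,\vl}[\Rc f]=A_{k,\vl}\,M_{k,\vl}[f],\qquad 0<A_{k,\vl}<\infty.}
\end{equation}
The integrals converge absolutely, since $M_{k,\vl}[\Rc|f|]=A_{k,\vl}M_{k,\vl}[|f|]<\infty$ by Tonelli's theorem.

\subsection{The generalized Bragg transform}
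For a fixed $w>0$ and a general profile $q_1$, the transform over surfaces of revolution in \cite{WM} is
\[
\B_nf(E,\vs)=W_1(E)\int_{|\vt|\leq w}W_2(|\vt|)f(Eq_1(|\vt|),\vs+\vt)\dd\vt.
\]

\begin{theorem}
\label{main2}
The transform $\Rc$ is injective on $L^1_0(\En\times\R^n)$. So is $\B_n$, provided that $W_1$ and $W_2$ are nowhere zero, $W_2$ and $q_1$ are continuous on $[0,w]$, and $\max_{[0,w]}q_1>0$.
\end{theorem}
\begin{proof}
If $\Rc f=0$, then every $M_{k,\vl}[f]$ vanishes by \eqref{keyn}. Theorem \ref{SW}, applied to $f/q$ and the functions $1/q,e^{x_1},\ldots,e^{x_n}$, gives $f=0$.

For $\B_n$, take $p(\vt)=q_1(|\vt|)$ and $V(\vt)=|W_2(|\vt|)|$ on $D=\{|\vt|\leq w:q_1(|\vt|)>0\}$. This set has positive measure by continuity. Points outside $D$ contribute nothing to $\B_nf$, because $f=0$ for $q\leq0$. Since $W_2$ has constant sign, $\B_n=\pm W_1\Rc$.
\end{proof}

\begin{remark}
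Theorem \ref{main2} contains \cite[Theorems 5.1 and 5.2]{WM}, where $q_1$ is $C^2$ and either strictly increasing with $q_1(0)=0$ or, for $n=1$, strictly decreasing with $q_1(0)>0$. It also settles the two cases left open in \cite[Remark 5.3]{WM}, namely decreasing curves for $n\geq2$, and decreasing curves with a narrow source. The hypothesis $\max q_1>0$ is necessary, since otherwise $\B_n=0$.
\end{remark}

\subsection{Limited energies}
\label{limited}
The theorems of \cite{WM} are stated for data at all $E>0$, but their proofs reconstruct $f$ from a bounded interval of energies. We now show that \eqref{keyn} does this too. Let $c=\operatorname*{ess\,sup}_Dp$.

\begin{theorem}
\label{main3}
Let $f\in L^1_0(\En\times\R^n)$ and $E_0>0$, and put
\[
d_{k,\vl}=M_{k,\vl}\big[\chi_{\{E<E_0\}}\Rc f\big]/A_{k,\vl}.
\]
Then for $0<\rho<cE_0$ and $\vl\in\N^n$,
\begin{equation}
\label{inv}
\int_0^\rho\int_{\R^n}f(q,\vx)e^{\vl\cdot\vx}\dd\vx\,\frac{\mathrm{d}q}{q}
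=\lim_{k\to\infty}\sum_{j=1}^\infty\frac{(-1)^{j-1}}{j!}\rho^{jk}d_{jk,\vl}.
\end{equation}
Moreover, $\Rc f=0$ almost everywhere on $\{E<E_0\}$ if and only if $f=0$ almost everywhere on $\{q<cE_0\}$.
\end{theorem}
\begin{proof}
Fix $\rho$ and $\vl$, and choose $b$ with $\rho/E_0<b<c$. The set $\{p>b\}$ has positive measure, so \eqref{keyn} gives
\[
\big|M_{k,\vl}[f]-d_{k,\vl}\big|
=\frac{\big|M_{k,\vl}[\chi_{\{E\geq E_0\}}\Rc f]\big|}{A_{k,\vl}}
\leq\frac{E_0^{-k}M_{0,\vl}[|\Rc f|]}{b^k\int_{\{p>b\}}V(\vt)e^{-\vl\cdot\vt}\dd\vt}
=\frac{C}{(bE_0)^k},
\]
with $C$ independent of $k$. By Theorem \ref{Phr}, applied to $h(q)=q^{-1}\int f(q,\vx)e^{\vl\cdot\vx}\dd\vx$, equation \eqref{inv} holds with $M_{jk,\vl}[f]$ in place of $d_{jk,\vl}$. The two series differ by at most $C(e^{r^k}-1)$, where $r=\rho/(bE_0)<1$. This tends to zero, which proves \eqref{inv}.

If $\Rc f=0$ on $\{E<E_0\}$, then every $d_{k,\vl}$ is zero. Differentiating \eqref{inv} in $\rho$ shows that, for almost every $q<cE_0$, the countably many integrals $\int f(q,\vx)e^{\vl\cdot\vx}\dd\vx$ all vanish. Then $f(q,\cdot)=0$ by Theorem \ref{SW}. The converse follows from \eqref{R}, since $E<E_0$ implies $Ep(\vt)<cE_0$ for almost every $\vt$.
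\end{proof}

\begin{corollary}
\label{window}
The values of $\Rc f$ for $E\in[E_m/c,E_M/c]$ determine $f$, and the upper endpoint cannot be lowered. Under the hypotheses of Theorem \ref{main2}, the same holds for $\B_n$ with $c=\max_{[0,w]}q_1$.
\end{corollary}
\begin{proof}
We always have $\Rc f=0$ for $E<E_m/c$, so the first claim is Theorem \ref{main3} with $E_0=E_M/c$. If $E_0<E_M/c$, there are non-zero $f$ supported in $\{q\geq cE_0\}$, and these give zero data for $E<E_0$. Finally, $\B_n=\pm W_1\Rc$ as before.
\end{proof}

\begin{remark}
For $f\in L^2_0$, equation \eqref{inv} gives an explicit reconstruction. Its derivative in $\rho$ yields the integrals $\int f(q,\vx)e^{\vl\cdot\vx}\dd\vx$. In the variables $y_i=e^{x_i}$ these are the power moments of $f/(y_1\cdots y_n)$ on a compact box. Finite linear combinations of them are the coefficients of the Legendre series of this function, which converges in $L^2$. We make no claim that this procedure is numerically stable.
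\end{remark}

\section{Out-of-plane detectors}
\label{offset}
In \cite[Theorem 6.1]{WM}, the offset transform is shown to be injective under the design condition $q_1(0)E_M<q_1(w)E_m$, which keeps the lower limit of the Volterra integral fixed. Our last theorem shows that this condition can be dropped.

\begin{theorem}
\label{main4}
Let $W_1$ and $W_2$ be as in Theorem \ref{main1}. Then $\B_\epsilon$ is injective on $L^1_0(\En\times\R\times\I)$, for every choice of $\Phi$, $\beta$ and $\En$. For both $\B$ and $\B_\epsilon$, the data with $E_m\leq c(x_2)E\leq E_M$ determine $f$, where $c(x_2)=\max_{[-w,w]}q_1$.
\end{theorem}
\begin{proof}
The proof of Theorem \ref{main1} uses only \eqref{pos}, which holds for every $\epsilon$, so it applies unchanged to $\B_\epsilon$. For the second claim, apply Corollary \ref{window} to almost every slice $f(\cdot,\cdot,x_2)$, with $D=[-w,w]\setminus\{0\}$, $p=q_1$ and $V=|W_2(\cdot,x_2)|$.
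\end{proof}

\begin{remark}
These are the same energies as are used in the proofs of \cite{WM}, because $c(x_2)=q_1(w)$. To see this, put $\tau=t^2$, $a=1+x_2$ and $b=1-x_2$. The $\tau$-derivative of the fraction in \eqref{q1} has the sign of
\[
2-\frac{\tau-ab}{\tau+a^2}-\frac{\tau-ab}{\tau+b^2+\epsilon^2}.
\]
Both quotients are less than $1$, so $q_1$ increases with $|t|$.
\end{remark}

\section{Conclusions and further work}
We have derived the four injectivity theorems of \cite{WM} from the single identity \eqref{keyn}. Uniqueness in BST follows from dilation invariance, translation invariance and the constant sign of the weight. It does not depend on the shape of the curves, and it places no constraint on the detector offset or the fan width.

The shape of the curves does matter for stability \cite{WQ}, which we have not studied. Attenuation in general destroys both invariances, so the attenuated problem lies outside the present argument, as it does that of \cite{WM}.

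\end{document}
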